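\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Primitive forms via jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of C.~Li, S.~Li and K.~Saito that formal
primitive forms correspond bijectively to pairs consisting of a good opposite
filtration and a primitive element. We work with the iterated Gauss--Manin
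derivatives of a section at the origin. One Leibniz formula turns the quadratic
equations for a primitive form into an equivalent linear condition on these
derivatives, so that both directions of the correspondence come from the same
computation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
Primitive forms are the integrands of K.~Saito's period theory for isolated
singularities \cite{KS-residue,KS-period}. Each of them makes the base of the
universal unfolding into a Frobenius manifold \cite{ST}. They are classically
obtained from good sections of the Brieskorn lattice, whose existence is due to
M.~Saito \cite{MS-I}. Barannikov \cite{Bar} found a parallel construction for
Calabi--Yau manifolds.

Li, Li and Saito \cite{LLS} carried Barannikov's formula over to
Landau--Ginzburg models and classified all formal primitive forms by linear data
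on the central fiber. Their theorem underlies the mirror symmetry computations
of \cite{LLSS}. It has analogues without the higher residue pairing
\cite[\S6]{AS} and for Calabi--Yau categories \cite[Theorem~1.1]{AT}. Our aim is
to prove it, in its original generality, by a simpler argument.

\subsection{Higher residue and primitive forms}
Let $f$ be a holomorphic function with finitely many critical points on a Stein
domain in $\C^n$, and let $F$ be a universal unfolding with parameters
$u=(u_1,\dots,u_\mu)$. Over the formal neighborhood of $u=0$ one has the twisted
de Rham cohomology $\HH$ of $F$, with its Brieskorn lattice $\HH_+$, its
Gauss--Manin connection $\nabla$ and its higher residue pairing $K$. We write
$H_+\subset H$ for the fibers at $u=0$.

A formal primitive form is a section $\zeta\in\HH_+$ subject to four axioms:
primitivity, orthogonality, holonomicity and homogeneity. The second and third
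are quadratic differential equations in $\zeta$. A good pair $(L,\zeta_0)$
consists of a good opposite filtration $L$, which is a complement of $H_+$ in
$H$ of a special kind, and a primitive element $\zeta_0\in H_+$. The definitions
are recalled in Section~\ref{sec-forms}.

\subsection{Construction of primitive forms}
We prove the following result, which is Theorems 1.1 and 4.16 of \cite{LLS}.

\begin{thm}[Theorem \ref{thm-main}]\label{thm-intro}
Good pairs $(L,\zeta_0)$ correspond bijectively to formal primitive forms. For
each good pair one has $\HH=\HH_+\oplus e^{(f-F)/t}L[[u]]$, and the
corresponding form is the $\HH_+$-component of $e^{(f-F)/t}\zeta_0$.
\end{thm}

Call the vectors $\zeta_\alpha=(\nabla^\alpha\zeta)|_{u=0}\in H$ the \emph{jets}
of $\zeta$. When the holonomicity equation is differentiated at the origin, the
jet of highest order occurs in only one term, paired with a jet of order one.
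Consequently, for a section with the primitivity property, orthogonality and
holonomicity in the $u$-directions say exactly that all jets of positive order
lie in one opposite filtration $L$. Homogeneity then says exactly that
$(L,\zeta_0)$ is good. Finally, each Taylor coefficient of $\zeta$ moves the
corresponding jet through a coset of $H_+$, and that coset meets $L$ once. This
gives the bijection.

The proof in \cite[\S4]{LLS} trivializes $\HH$ by the exponential, extends $L$
to an opposite filtration over the base, and verifies the axioms. For the
converse it builds a second family of filtrations from $\zeta$, derives a system
of differential equations from holonomicity, and integrates that system
recursively to identify the two families. The closest and shortest earlier
argument known to us is that of M.~Saito
\cite[Theorem~1.4, \S\S2.1--2.2]{MS-II}. He replaces the integration by a Taylor
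expansion in the exponential trivialization. His argument concerns good sections
over the base, so to deduce Theorem~\ref{thm-intro} from it one still has to
pass, in both directions, between such sections and the axioms for $\zeta$.

Our proof of the bijection uses no trivialization, no good section or filtration
over the base, and no auxiliary differential system. The exponential appears
only at the end, to identify the formula. Several ingredients are borrowed.
Evaluating iterated derivatives at the origin is M.~Saito's idea. Our linear
condition \eqref{eq-linear} is \cite[Corollary~4.20]{LLS}, or
\cite[(2.2.1)]{MS-II}, read coefficient by coefficient. Lemma~\ref{lem-jets} is
the formal Birkhoff decomposition, proved order by order as in
\cite[\S3.2]{LLSS}. The ``if'' parts of Lemmas \ref{lem-quadratic} and
\ref{lem-euler} adapt arguments of \cite{Bar} and \cite[Lemma~4.17]{LLS}. What
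we add is that, written on jets, these computations are reversible, so the
converse requires no construction of its own.

Section~\ref{sec-forms} contains the definitions and the classical facts on
which they rest. The whole proof is in Section~\ref{sec-construction}, and
Section~\ref{sec-examples} gives two examples.

\section{Primitive forms}\label{sec-forms}

\subsection{Frame setup}
We keep the hypotheses of \cite[\S4]{LLS}. Let $X\subset\C^n$ be a Stein domain
with a holomorphic volume form $\Omega$, and let $f\colon X\to\C$ be holomorphic
with finite critical set and Jacobian ring $\Jac(f)$. Let $S\subset\C^\mu$ be a
Stein neighborhood of $0$ and $Z\subset X\times S$ a Stein neighborhood of
$X\times\{0\}$, with projection $p\colon Z\to S$. Let $F\colon Z\to\C$ be a
universal unfolding of $f$. This means that $F|_{u=0}=f$, that the relative
critical locus $\mathcal C(F)$ is proper over $S$, and that $V\mapsto[V(F)]$ is
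an isomorphism $\mathcal T_S\to p_*\OO_{\mathcal C(F)}$. The Euler field
$E=\sum_kE_k(u)\pa_k$, where $\pa_k=\pa/\pa u_k$, is the preimage of $[F]$. Put
\[
\HH^F_{(0)}=\frac{p_*\OO_Z[[t]]}
{\{\xi(F)+t\Div_\Omega\xi \mid \xi\in p_*\mathcal T_{Z/S}[[t]]\}},
\qquad \HH^F=\HH^F_{(0)}[t^{-1}].
\]
Multiplication by $\Omega$ identifies $\HH^F_{(0)}$ with the top cohomology of
the complex $(p_*\Omega^\bullet_{Z/S}[[t]],\,td+dF\wedge)$. Let $R=\C[[u]]$, let
$\mm=(u_1,\dots,u_\mu)$, and set
\[
\HH_+=\varprojlim_N\HH^F_{(0)}/\mm^N\HH^F_{(0)},\qquad
\HH=\varprojlim_N\HH^F/\mm^N\HH^F .
\]
These are the spaces $\Gamma(\mathcal R,\check\HH^{F,\Omega}_{(0)})$ and
$\Gamma(\mathcal R,\check\HH^{F,\Omega})$ of \cite{LLS}. Every series
$g\in\OO(X)((t))[[u]]$ has a class $[g]\in\HH$. The same quotients formed with
$f$ in place of $F$ are denoted by $H_+$ and $H$.

\subsection{Variation of semi-infinite Hodge structures}
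We quote the following facts, which are presupposed by the definition of a
primitive form. They go back to K.~Saito \cite{KS-residue,KS-period}; see also
\cite{ST}, \cite[Proposition~2.1]{AS} and, for (H1),
\cite[Proposition~1.2]{MS-II}. These sources treat a single critical point. In
general the data are direct sums over the critical points of $f$, because the
twisted de Rham complex is exact away from $\mathcal C(F)$.

\begin{enumerate}
\item[(H1)] $\HH_+$ is free of rank $\mu$ over $R[[t]]$. A basis of it is also a
basis of $\HH$ over $\C((t))[[u]]$, and restricts at $u=0$ to a basis of $H_+$
over $\C[[t]]$. The quotient $\HH_+/t\HH_+$ is the completion of
$p_*\OO_{\mathcal C(F)}$ at $0$, and $H_+/tH_+=\Jac(f)$.

\item[(H2)] The Gauss--Manin connection is given by the commuting operators
\[
\nabla_i[g]=[\pa_ig+t^{-1}(\pa_iF)g],\qquad
D[g]=\nabla_{t\pa_t}[g]=[t\pa_tg-t^{-1}Fg]
\]
on $\HH$. The operator $D$ is $R$-linear, so it also acts on $H$.

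\item[(H3)] The higher residue pairing $K\colon\HH\times\HH\to\C((t))[[u]]$ is
linear in the first argument, and semilinear with respect to $t\mapsto-t$ in the
second. It satisfies $K(\HH_+,\HH_+)\subset R[[t]]$ and
\[
\pa_iK(s,s')=K(\nabla_is,s')+K(s,\nabla_is').
\]
Its restriction $K\colon H\times H\to\C((t))$ to $u=0$ is nondegenerate.
\end{enumerate}

By (H2), the operators $t\nabla_i$ and $tD$ preserve $\HH_+$ and act on
$\HH_+/t\HH_+$ as multiplication by $\pa_iF$ and $-F$. Since $[E(F)]=[F]$, it
follows that
\begin{equation}\label{eq-euler}
(D+\nabla_E)\HH_+\subset\HH_+ .
\end{equation}

\begin{rmk}
As in \cite{LLS}, we have divided K.~Saito's pairing by $t^n$. The proof below
works for any pairing satisfying (H3). In \cite{LLS} the pairing is realized as
a fiber integral of $a(t)b(-t)$, for cocycles $a,b$ with proper support, and
(H3) can be seen directly in that model. The Leibniz rule is differentiation
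under the integral sign, the terms $\pm\pa_iF/t$ cancelling. Modulo $t$ the
integral is a nonzero multiple of the Grothendieck residue pairing, which is
nondegenerate by local duality \cite[\S5.1]{GH}.
\end{rmk}

\subsection{Formal primitive forms}

\begin{defn}[{\cite[Definition~4.6]{LLS}}]
A section $\zeta\in\HH_+$ is a \emph{formal primitive form} if the following
hold for all vector fields $V_1,V_2,V_3$ near $0\in S$.
\begin{enumerate}
\item[(P1)] The sections $t\nabla_k\zeta$ induce an $R$-basis of
$\HH_+/t\HH_+$.
\item[(P2)] $K(\nabla_{V_1}\zeta,\nabla_{V_2}\zeta)\in t^{-2}R$.
\item[(P3a)] $K(\nabla_{V_1}\nabla_{V_2}\zeta,\nabla_{V_3}\zeta)
\in t^{-3}R+t^{-2}R$.
\item[(P3b)] $K(D\nabla_{V_1}\zeta,\nabla_{V_2}\zeta)\in t^{-3}R+t^{-2}R$.
\item[(P4)] $(D+\nabla_E)\zeta=r\zeta$ for some $r\in\C$.
\end{enumerate}
\end{defn}

It suffices to use coordinate vector fields, since (P2) and (P3b) are tensorial,
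and so is (P3a) once (P2) holds. For any $\zeta\in\HH_+$ the three pairings have
poles in $t$ of order at most $2$, $3$ and $3$. Hence each of (P2), (P3a), (P3b)
says just that its left side belongs to $W[[u]]$, where
\[
W:=t^{-2}\C[t^{-1}].
\]

\subsection{Opposite filtrations}

\begin{defn}[{\cite[Definitions 2.16, 4.12, 4.13, 4.15]{LLS}}]
An \emph{opposite filtration} is a subspace $L\subset H$ such that
\[
H=H_+\oplus L,\qquad t^{-1}L\subset L,\qquad K(L,L)\subset W.
\]
It is \emph{good} if $DL\subset L$. In that case an element $\zeta_0\in H_+$ is
\emph{primitive} if its class generates $\Jac(f)$ as a $\Jac(f)$-module and
$(D-r)\zeta_0\in L$ for some $r\in\C$. We then call $(L,\zeta_0)$ a
\emph{good pair}.
\end{defn}

Given $t^{-1}L\subset L$, the condition $K(L,L)\subset W$ is equivalent to
isotropy of $L$ for the form $\Res_{t=0}K(x,y)\,dt$, as one sees on replacing
$x$ by $t^{-m}x$ for $m\ge0$.

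\section{Construction of formal primitive forms}\label{sec-construction}

\subsection{Jets}
For $s\in\HH$ and $\alpha\in\mathbb Z_{\ge0}^\mu$ we call
\[
s_\alpha:=(\nabla_1^{\alpha_1}\cdots\nabla_\mu^{\alpha_\mu}s)|_{u=0}\in H
\]
a \emph{jet} of $s$ of order $|\alpha|$. By (H2) we have
$(\nabla_is)_\alpha=s_{\alpha+e_i}$ and $(Ds)_\alpha=Ds_\alpha$, where $e_i$ is
the $i$-th unit vector. By (H3),
\begin{equation}\label{eq-leibniz}
\pa^\alpha K(s,s')|_{u=0}
=\sum_{\beta\le\alpha}\binom{\alpha}{\beta}K(s_\beta,s'_{\alpha-\beta}).
\end{equation}

For $\zeta\in\HH_+$ put $v_k=\zeta_{e_k}$ and
\[
L_\zeta:=\sum_{k=1}^\mu\C[t^{-1}]\,v_k\subset H.
\]
The class of $tv_k$ in $\Jac(f)$ is $[\pa_kF|_{u=0}]$ times the class of
$\zeta|_{u=0}$, and the $[\pa_kF|_{u=0}]$ form a basis of $\Jac(f)$. So by
Nakayama's lemma
\begin{equation}\label{eq-P1}
\text{(P1)}\iff H_+=\bigoplus_k t\,\C[[t]]\,v_k
\iff \zeta|_{u=0}\text{ generates }\Jac(f).
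\end{equation}
When this holds, $L_\zeta$ is a complement of $H_+$ in $H$.

\begin{thm}\label{thm-main}
For each good pair $(L,\zeta_0)$ there is a unique $\zeta\in\HH_+$ with
\begin{equation}\label{eq-linear}
\zeta|_{u=0}=\zeta_0,\qquad \zeta_\alpha\in L\quad\text{for all }\alpha\ne0.
\end{equation}
The map $(L,\zeta_0)\mapsto\zeta$ is a bijection from good pairs to formal
primitive forms, with inverse $\zeta\mapsto(L_\zeta,\zeta|_{u=0})$. Moreover,
$\LL:=e^{(f-F)/t}L[[u]]$ satisfies $\HH=\HH_+\oplus\LL$, and $\zeta$ is the
$\HH_+$-component of $e^{(f-F)/t}\zeta_0$.
\end{thm}

\subsection{The axioms in terms of jets}
The first of three lemmas solves \eqref{eq-linear}. The other two translate the
axioms.

\begin{lem}\label{lem-jets}
A section of $\HH$ is determined by its jets. If $H=H_+\oplus L$, then
$s\mapsto(s_\alpha\bmod L)_\alpha$ is a bijection $\HH_+\to\prod_\alpha H/L$.
\end{lem}

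\begin{proof}
Any basis as in (H1) identifies $\HH_+\subset\HH$ with $H_+[[u]]\subset H[[u]]$,
and $\nabla_i$ with $\pa_i$ plus a matrix. For
$s=\sum c_\alpha u^\alpha/\alpha!$ we therefore have
\[
s_\alpha=c_\alpha+
\bigl(\text{a linear expression in the $c_\beta$ with $|\beta|<|\alpha|$}\bigr).
\]
So the jets determine the $c_\alpha$ recursively. Once the lower coefficients
are fixed, exactly one $c_\alpha\in H_+$ puts $s_\alpha$ in a prescribed coset
of $L$.
\end{proof}

\begin{lem}\label{lem-quadratic}
Let $\zeta\in\HH_+$ satisfy {\upshape(P1)}. Then {\upshape(P2)} and
{\upshape(P3a)} hold if and only if $L=L_\zeta$ is an opposite filtration
containing $\zeta_\gamma$ for all $\gamma\ne0$.
\end{lem}

\begin{proof}
If $L$ has these properties, apply \eqref{eq-leibniz} to the pairings in (P2)
and (P3a). Every term on the right lies in $K(L,L)\subset W$, so both axioms
hold.

Conversely, (P2) at $u=0$ gives $K(v_j,v_k)\in W$. Hence $K(L,L)\subset W$, and
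$L$ is an opposite filtration. We prove $\zeta_\gamma\in L$ by induction on
$|\gamma|$, the case $|\gamma|=1$ being the definition of $L$. For
$\gamma=\alpha+e_i+e_j$ and any $k$, formula \eqref{eq-leibniz} reads
\[
\pa^\alpha K(\nabla_i\nabla_j\zeta,\nabla_k\zeta)|_{u=0}
=K(\zeta_\gamma,v_k)
+\sum_{\substack{\beta\le\alpha\\ \beta\ne\alpha}}\binom{\alpha}{\beta}
K(\zeta_{\beta+e_i+e_j},\zeta_{\alpha-\beta+e_k}).
\]
The left side lies in $W$ by (P3a). So does the sum, whose jets have orders
between $1$ and $|\gamma|-1$. Thus $K(\zeta_\gamma,v_k)\in W$, and the
$H_+$-component $x$ of $\zeta_\gamma$ satisfies
\[
K(x,v_k)\in W\cap t^{-1}\C[[t]]=0 .
\]
The $v_k$ span $H$ over $\C((t))$ and $K$ is nondegenerate, so $x=0$.
\end{proof}

\begin{lem}\label{lem-euler}
Let $\zeta\in\HH_+$ satisfy {\upshape(P1)}, {\upshape(P2)} and {\upshape(P3a)},
and put $(L,\zeta_0)=(L_\zeta,\zeta|_{u=0})$. Then {\upshape(P4)} holds if and
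only if $(L,\zeta_0)$ is a good pair. In that case {\upshape(P3b)} holds as
well.
\end{lem}

\begin{proof}
For $r\in\C$ the section $h=(D+\nabla_E-r)\zeta$ lies in $\HH_+$ by
\eqref{eq-euler}. The jets of $\nabla_E\zeta=\sum E_k(u)\nabla_k\zeta$ are
$\C$-linear combinations of jets of $\zeta$ of positive order, which lie in $L$
by Lemma~\ref{lem-quadratic}. Hence $h_\alpha\equiv(D-r)\zeta_\alpha\bmod L$,
and Lemma~\ref{lem-jets} gives
\[
h=0\iff (D-r)\zeta_0\in L\ \text{ and }\ D\zeta_\alpha\in L
\text{ for all }\alpha\ne0 .
\]
The last condition is equivalent to $DL\subset L$, because these $\zeta_\alpha$
lie in $L$ and include the $v_k$, and $D(t^{-m}v_k)=t^{-m}(D-m)v_k$. In view of
\eqref{eq-P1}, this proves the equivalence. If $DL\subset L$, then all jets of
$D\nabla_j\zeta$ lie in $L$, and \eqref{eq-leibniz} gives (P3b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $(L,\zeta_0)$ be good. By Lemma~\ref{lem-jets}, exactly one $\zeta\in\HH_+$
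satisfies \eqref{eq-linear}; here $\zeta|_{u=0}\equiv\zeta_0\bmod L$ forces
equality, as both lie in $H_+$. This $\zeta$ satisfies (P1) by \eqref{eq-P1}.
Since $L_\zeta\subset L$ and both are complements of $H_+$, we have $L_\zeta=L$.
By Lemmas \ref{lem-quadratic} and \ref{lem-euler}, $\zeta$ is a formal primitive
form. Conversely, for any formal primitive form $\zeta$, the same two lemmas say
that $(L_\zeta,\zeta|_{u=0})$ is good and that $\zeta$ solves \eqref{eq-linear}
for this pair. This proves the bijection.

It remains to identify the formula. For $x_\alpha=[g_\alpha]\in H$, by
definition
\[
e^{(f-F)/t}\sum_\alpha x_\alpha\frac{u^\alpha}{\alpha!}
=\Bigl[e^{(f-F)/t}\sum_\alpha g_\alpha\frac{u^\alpha}{\alpha!}\Bigr]\in\HH ,
\]
which makes sense because $f-F$ vanishes at $u=0$. By (H2), the jets of this
section are the $x_\alpha$. As jets determine a section, it does not depend on
the representatives $g_\alpha$, and $\LL$ consists of the sections all of whose
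jets lie in $L$. The second assertion of Lemma~\ref{lem-jets} now reads
$\HH=\HH_+\oplus\LL$, and \eqref{eq-linear} gives
$e^{(f-F)/t}\zeta_0-\zeta\in\LL$.
\end{proof}

Both summands are $R$-modules, so reduction modulo $\mm^N$ gives the splitting
at each finite order, which is how it is stated in \cite{LLS}. The proof also
shows that only one axiom has to be tested to all orders.

\begin{cor}
A section $\zeta\in\HH_+$ satisfying {\upshape(P3a)} for coordinate vector
fields is a formal primitive form as soon as {\upshape(P1)} and {\upshape(P2)}
hold modulo $\mm$ and {\upshape(P4)} holds modulo $\mm^2$.
\end{cor}

\begin{proof}
Condition (P1) depends only on $\zeta|_{u=0}$ by \eqref{eq-P1}. The ``only if''
part of Lemma~\ref{lem-quadratic} uses (P2) only at $u=0$. That of
Lemma~\ref{lem-euler} needs only $h_\alpha=0$ for $|\alpha|\le1$. The ``if''
parts then give all the axioms.
\end{proof}

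\section{Examples}\label{sec-examples}

\subsection{$ADE$-singularities}
Let $f$ be a weighted homogeneous simple singularity, with $\deg f=\deg t=1$ and
the standard volume form. Take $F=f+\sum u_i\phi_i$, where the $\phi_i$ are
homogeneous with $0\le\deg\phi_i<1$. The homogeneous classes of negative degree
span $L=\sum_it^{-1}\C[t^{-1}][\phi_i]$, and $(L,[1])$ is a good pair
\cite[\S6.1]{LLS}. The jets of the section $[1]$ are
$t^{-|\alpha|}[\phi_1^{\alpha_1}\cdots\phi_\mu^{\alpha_\mu}]$, which have
negative degree for $\alpha\neq0$. So \eqref{eq-linear} holds, and we recover
K.~Saito's primitive form $\zeta=[1]$.

\subsection{A nonzero critical value}
Constructions from good sections usually take $\zeta_0\in H_+\cap tL$, as in
\cite[\S2.1]{MS-II}. Theorem~\ref{thm-intro} does not assume this, and it is not
automatic. Let $f=1+z^2/2$, $F=f+u$ and $\Omega=dz$. In the basis $[1]$ the
pairing is constant, and the relation $[z^2]=-t[1]$ gives
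\[
\nabla_1=\pa_u+t^{-1},\qquad D=t\pa_t+\tfrac12-(1+u)t^{-1}.
\]
Take $L=t^{-1}\C[t^{-1}]$ and $\zeta_0=1-t\notin tL$. This pair is good, since
$(D-\tfrac32)\zeta_0=-t^{-1}$ in $H$. The section $\zeta=1+u-t$ has
$\nabla_1\zeta=(1+u)t^{-1}$, so it satisfies \eqref{eq-linear} and is the
corresponding formal primitive form.

\begin{thebibliography}{99}

\bibitem{AS} K.~Aleshkin and K.~Saito,
\emph{Primitive forms without higher residue structure and integrable
hierarchies (I)}, arXiv:2012.00844.

\bibitem{AT} L.~Amorim and J.~Tu,
\emph{Categorical primitive forms of Calabi--Yau $A_\infty$-categories with
semi-simple cohomology}, arXiv:1909.05319.

\bibitem{Bar} S.~Barannikov,
\emph{Quantum periods, I. Semi-infinite variations of Hodge structures},
Internat. Math. Res. Notices (2001), no.~23, 1243--1264.

\bibitem{GH} P.~Griffiths and J.~Harris,
\emph{Principles of algebraic geometry}, Wiley, New York, 1978.

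\bibitem{LLS} C.~Li, S.~Li and K.~Saito,
\emph{Primitive forms via polyvector fields}, arXiv:1311.1659.

\bibitem{LLSS} C.~Li, S.~Li, K.~Saito and Y.~Shen,
\emph{Mirror symmetry for exceptional unimodular singularities},
J. Eur. Math. Soc. \textbf{19} (2017), 1189--1229; arXiv:1405.4530.

\bibitem{KS-residue} K.~Saito,
\emph{The higher residue pairings $K_F^{(k)}$ for a family of hypersurface
singular points}, Singularities, Part 2, Proc. Sympos. Pure Math. \textbf{40},
Amer. Math. Soc., 1983, 441--463.

\bibitem{KS-period} K.~Saito,
\emph{Period mapping associated to a primitive form},
Publ. Res. Inst. Math. Sci. \textbf{19} (1983), 1231--1264.

\bibitem{ST} K.~Saito and A.~Takahashi,
\emph{From primitive forms to Frobenius manifolds},
Proc. Sympos. Pure Math. \textbf{78}, Amer. Math. Soc., 2008, 31--48.

\bibitem{MS-I} M.~Saito,
\emph{On the structure of Brieskorn lattice},
Ann. Inst. Fourier \textbf{39} (1989), 27--72.

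\bibitem{MS-II} M.~Saito,
\emph{On the structure of Brieskorn lattices, II},
J. Singul. \textbf{18} (2018), 248--271; arXiv:1312.6629.

\end{thebibliography}

\end{document}
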